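\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Jordan constants for diffeomorphism groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

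\begin{abstract}
We show that a finite group of diffeomorphisms of the sphere $S^n$ has a
normal abelian subgroup of index at most $e^{Cn^2}$, and that for
$n\equiv 3\pmod 4$ this is optimal up to the value of $C$.
In particular, the sharp bound $(n+2)!$ for linear actions is very far from
being true for smooth actions.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Throughout the paper manifolds, and actions of groups on them, are smooth.

A basic problem about a finite group acting on a sphere is to decide how much
it must resemble a linear group. For linear groups the main structural
restriction is the theorem of C.\,Jordan: they are abelian up to an index that
depends only on the dimension.

\begin{definition}[{see~\cite{Popov}}]
The \emph{Jordan constant} $J(\Gamma)$ of a group $\Gamma$ is the least
$J\le\infty$ such that each finite subgroup of $\Gamma$ has a normal abelian
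subgroup of index at most $J$.
\end{definition}

\begin{theorem}[M.\,Collins {\cite{Collins}}]
\label{theorem:Collins}
One has $J(\GL_d(\C))=(d+1)!$ for $d\ge 71$.
\end{theorem}

The bound is attained by a real representation, so for linear actions on a
sphere $S^n$ of large dimension the optimal constant is
$(n+2)!=e^{(1+o(1))n\log n}$. W.\,Feit, and later
B.\,Zimmermann~\cite[\S5]{Zimmermann12}, asked for an analogue of Jordan's
theorem for arbitrary actions on spheres. Simple groups were treated
in~\cite{GZ}, and the general case in~\cite{Mundet19}
(see~\cite{Mundet24} for continuous actions).

\begin{theorem}[I.\,Mundet i Riera {\cite{Mundet19}}]
If $\Sigma$ is an integral homology sphere, then $J(\Diff(\Sigma))$ is finite.
\end{theorem}

This leaves open the quantitative side of the problem.

\begin{question}
\label{question:main}
How fast does $J(\Diff(S^n))$ grow? Is it equal to $(n+2)!$ for large $n$?
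\end{question}

As far as we know, the only lower bounds in the literature come from linear
actions. The groups in Petrie's non-linear free actions~\cite{Petrie} are
abstractly subgroups of $\mathrm{O}(n+1)$, and the groups
of~\cite{Zimmermann17} that are not such subgroups act by homeomorphisms.
Groups of prime power order give nothing new either.

\begin{theorem}[R.\,Dotzel, G.\,Hamrick {\cite{DH}}]
\label{theorem:DH}
Let a $p$-group act on a homology $n$-sphere. Then it has a linear action on
$S^n$ such that the fixed point set of each subgroup has the same dimension
for both actions.
\end{theorem}

Our main result is that nevertheless the linear bound does not even predict
the order of magnitude of $\log J(\Diff(S^n))$.

\begin{theorem}
\label{theorem:lower}
For each sufficiently large $n\equiv 3\pmod 4$ there is a metabelian group of
odd order which acts faithfully on the standard sphere $S^n$, and in which every
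abelian subgroup has index at least $e^{n^2/1000}$.
\end{theorem}

We complement it by an upper bound valid in all dimensions.

\begin{theorem}
\label{theorem:upper}
There is an absolute constant $C$ such that $J(\Diff(\Sigma))\le e^{Cn^2}$ for
each integral homology sphere $\Sigma$ of dimension $n\ge 1$.
\end{theorem}

\begin{corollary}
For large $n\equiv 3\pmod 4$ one has
$$n^2/1000\le\log J(\Diff(S^n))\le Cn^2.$$
\end{corollary}

\begin{remark}
We do not determine the order of growth for the other residues of $n$
modulo~$4$. Note that a smooth action cannot in general be suspended. In fact,
our groups do not act faithfully on even-dimensional spheres of comparable
dimension, see Remark~\ref{remark:even}.
\end{remark}

\smallskip
Theorem~\ref{theorem:lower} is proved in Section~\ref{section:Jordan} according
to the following plan. We take a product $G$ of about $n^2/\log n$ metacyclic
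groups, each of which already needs a sphere of dimension proportional to~$n$.
The dimensions do not add up because all stabilizers will have prime power
order. In Section~\ref{section:fixed} we build the fixed point sets by surgery,
one prime and one subgroup at a time. What remains is a surgery problem on the
free part, whose only obstruction lies in $K_0(\Z G)$. In
Section~\ref{section:torsion} we make this obstruction vanish by adjusting the
Reidemeister torsions of the fixed point sets as we build them.
Section~\ref{section:preliminaries} contains the auxiliary results.

Assembling an action prime by prime is a classical idea, see~\cite{Oliver75}.
The closest construction is due to Hambleton and Yal\c{c}\i n~\cite{HY}, who
realize representations of Sylow subgroups by finite $G$-CW complexes homotopy
equivalent to spheres, after multiplying the dimension by an unspecified
integer. For us it is essential to obtain a manifold and to keep the dimension.
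Our surgery on isovariant maps follows Browder and Quinn~\cite{BQ}; for free
actions on homology spheres with local coefficients cf.~\cite{Pardon}.

\section{Preliminaries}
\label{section:preliminaries}

Here we collect several statements that do not depend on our particular group.

Let a finite group $\Gamma$ act on a space $M$, and let $H\subset\Gamma$ be a
subgroup. We write $M^H$ for the fixed point set, and $M^{[H]}$ for the set of
points with stabilizer exactly $H$. The group $W_H=N_\Gamma(H)/H$ acts freely on
$M^{[H]}$. For a representation $V$ we denote by $V_H$ the orthogonal complement
of~$V^H$. An equivariant map is \emph{isovariant} if it preserves stabilizers.
As usual, $\Z_{(q)}$ and $\Z_q$ are the localization and the completion of $\Z$
at a prime~$q$.

\begin{lemma}
\label{lemma:cells}
Let $S$ be a non-empty $\Gamma$-CW complex with finitely many components, all of
them $2$-connected. Suppose that $\tilde H_0(S;\Z_{(q)})$ is a projective
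$\Z_{(q)}\Gamma$-module. Then by attaching countably many free cells of
dimension at most $3$ one can obtain a simply connected complex $T$ with
$H_i(T,S;\Z_{(q)})=0$ for $i\ge 2$.
\end{lemma}
\begin{proof}
Attach $1$-cells and $2$-cells to get a simply connected complex $T'$, using
infinitely many trivially attached orbits of $2$-cells. With coefficients in
$\Z_{(q)}$ the sequence
$$0\to H_2(T')\to C_2(T',S)\to C_1(T',S)\to\tilde H_0(S)\to 0$$
is exact. So $H_2(T')$ is projective, and it is free by the Eilenberg swindle.
Rescale a basis to make it spherical, and attach $3$-cells along it.
\end{proof}

The next lemma takes care of surgery in the middle dimension.

\begin{lemma}
\label{lemma:middle}
Let $R$ be the localization of $\Z$ at a finite non-empty set $\pi$ of odd
primes. Let a group $W$ of odd order act on a closed connected oriented manifold
$F$ of dimension $2k+1$, where $k\ge 3$ is odd. Suppose that $H_i(F;R)=0$ for
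$0<i<k$, and that for $q\in\pi$ the fixed point set of each non-trivial
$q$-subgroup is a non-empty $\Z_{(q)}$-homology sphere.

Consider an equivariant embedding of $t$ copies of $W\times S^k\times D^{k+1}$
into a simply connected invariant open subset on which $W$ acts freely. If the
cores generate $H_k(F;R)$, then after an equivariant regular homotopy inside
this subset the surgery on the embedding yields an $R$-homology sphere.
\end{lemma}
\begin{proof}
Put $\Lambda=RW$ and take homology with coefficients in $R$. Let $F_0$ be the
exterior of the embedding and $F_1$ be the union of the cores. Longitudes and
meridians identify $H_k(\partial F_0)$ with the hyperbolic skew-hermitian module
$\Lambda^t\oplus\Lambda^t$. One has $H_k(F,F_1)=0$. By excision and duality the
homology of $F_0$ is $R$-free and lies in degrees $0$, $k$ and $2k$, and the
module $L=H_{k+1}(F,F_1)$ fits into exact sequences
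\begin{gather*}
0\to L\xrightarrow{(u,v)}\Lambda^t\oplus\Lambda^t\to H_k(F_0)\to 0,\\
0\to H_{k+1}(F)\to L\xrightarrow{u}\Lambda^t\to H_k(F)\to 0.
\end{gather*}
After the surgery $H_k$ becomes the cokernel of $v$. A regular homotopy with
prescribed intersections replaces $v$ by $v+Su$, where $S=D+D^*$ and $D$ is an
arbitrary matrix over $\Z W$, see~\cite[\S6]{Wall}. So we have to find $S$ such
that $v+Su$ is surjective.

We claim that $H_k(F_0)$ is projective. It is enough to check this over
$\Z_{(q)}Q$, where $q\in\pi$ and $Q\ne 1$ is a Sylow $q$-subgroup. Choose a
point $x\in F^Q$. The fixed point sets of non-trivial subgroups of $Q$ in
$F_0\setminus\{x\}$ are $\Z_{(q)}$-acyclic, and hence so is their union. Thus
the reduced chain complex of $F_0\setminus\{x\}$ is quasi-isomorphic to a finite
free complex. Its homology consists of $H_k(F_0)$ and of a free module in
degree $2k$, spanned by the boundary components. So the lattice $H_k(F_0)$ has
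finite projective dimension, which proves the claim.

Each element of $W$ has an odd-dimensional fixed point set, and thus has zero
Lefschetz number. Therefore $H_k(F)$ and $H_{k+1}(F)$ have the same character,
and $L\otimes\Q\cong(\Q W)^t$. Recall that projective $\Z_{(q)}W$-modules are
determined by their characters (see~\cite[\S32]{CR}). Denoting the reduction
modulo the radical by a bar, we conclude that $\bar L\cong\bar\Lambda^t$ is a
Lagrangian submodule of $\bar\Lambda^t\oplus\bar\Lambda^t$.

Put $E=u(\bar L)$. The kernel of $u$ on $\bar L$ is the annihilator of $E$.
Hence $E\oplus(\bar\Lambda^t/E)^*\cong\bar\Lambda^t$, so that $E\cong E^*$.
Since $|W|$ is odd, the only real irreducible Brauer character of $W$ is the
trivial one. So the involution is unitary on each other simple factor of
$\bar\Lambda$ that it preserves, and $E$ carries a non-degenerate hermitian
form. On the other hand, $h(ux,uy)=\langle vx,uy\rangle$ is a well-defined
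hermitian form on $E$. As $2$ is invertible in $\bar\Lambda$, we can choose
$S=D+D^*$ so that $h+S\vert_E$ is non-degenerate. Then $v+Su$ is injective on
$\bar L$, hence bijective, and we finish by Nakayama's lemma.
\end{proof}

Now we turn to torsion. The reduced norm embeds $K_1(\Q\Gamma)$ into
$K_1(\Q_q\Gamma)$, and identifies the latter with the group of units of the
center of $\Q_q\Gamma$. The image $\UU_q(\Gamma)$ of $K_1(\Z_q\Gamma)$ is an
open subgroup. We call an element \emph{real} if it is fixed by the standard
involution. For $\tau\in K_1(\Q\Gamma)$ this means that its components
$\tau_\chi$ at all irreducible complex characters are real numbers.

\begin{lemma}
\label{lemma:real-units}
If $q$ and $|\Gamma|$ are odd, then each real element of $\UU_q(\Gamma)$ is the
class of a unit $s=s^*$ of $\Z_q\Gamma$.
\end{lemma}
\begin{proof}
The kernel of $K_1(\Z_q\Gamma)\to\UU_q(\Gamma)$ is a finite $q$-group by a
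theorem of Wall (see~\cite{Oliver88}), so our element has a real lift $x$.
Modulo the radical $x$ is the class of a hermitian unit, by the description of
the simple factors in the previous proof. Lift it to a hermitian unit~$s_0$.
Then $x[s_0]^{-1}$ is a real element of a pro-$q$-group, so it has a real square
root. Represent this root by a unit $y$ and put $s=ys_0y^*$.
\end{proof}

We say that a finite pointed $\Gamma$-CW complex $Y$ with invariantly oriented
cells is \emph{balanced} if it is equipped with an equivariant bijection $\iota$
between its even-dimensional and odd-dimensional cells, the base point being
excluded. If $Y$ is $\Q$-acyclic, we define $\tau(Y)\in K_1(\Q\Gamma)$ as the
class of the automorphism $\iota(\partial+h)$ of $\tilde C_{\mathrm{odd}}(Y;\Q)$,
where $h$ is a chain contraction. The same definition applies to abstract chain
complexes. Note that $Y^H$ is a balanced $W_H$-complex.

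\begin{lemma}
\label{lemma:coset}
Let $Y$ be a balanced $\Gamma$-complex such that $Y^L$ is $\Z_{(q)}$-acyclic
for all $q$-subgroups $L$, including the trivial one. Then
$$\tau(Y)\equiv\prod_\sigma
\big(\Ind_{\Gamma_\sigma}^\Gamma\tau(Y^{L_d})\big)^{(-1)^d}
\pmod{\UU_q(\Gamma)}.$$
Here $\sigma=(L_0\subsetneq\ldots\subsetneq L_d)$ runs over the chains of
non-trivial $q$-subgroups up to conjugation, and $Y^{L_d}$ is regarded as a
complex over the stabilizer $\Gamma_\sigma$.
\end{lemma}
\begin{proof}
Consider the total complex of
$$\tilde C(Y)\leftarrow\bigoplus_{L_0}\tilde C(Y^{L_0})\leftarrow
\bigoplus_{L_0\subsetneq L_1}\tilde C(Y^{L_1})\leftarrow\ldots$$
with coefficients in $\Z_q$. It is acyclic and balanced, and its torsion is the
ratio of the two sides. Filter it by the dimension of the cells of $Y$. An orbit
of cells with stabilizer $\Delta$ contributes, up to a shift, the complex
induced from the augmented chain complex of the poset of non-trivial
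$q$-subgroups of $\Delta$. By a theorem of Webb~\cite[\S2.7]{Webb} the latter is
a direct sum of a contractible complex and a complex of projective
$\Z_q\Delta$-modules. Choose the same splitting for paired orbits and eliminate
the contractible summands. This does not change the torsion, because paired
summands are shifted by an odd number with respect to each other. We are left
with a balanced acyclic complex of projective $\Z_q\Gamma$-modules, whose
torsion lies in $\UU_q(\Gamma)$.
\end{proof}

\section{Fixed point sets}
\label{section:fixed}

In this section we define the group and show how to construct its fixed point
sets. Fix a large integer $n\equiv 3\pmod 4$, and put $K=\lfloor n/30\rfloor$.

For each prime $p$ with $n/6<p\le n/5$ and each $1\le j\le K$ choose a prime
$r=r(p,j)\equiv 1\pmod p$, so that all these primes are distinct and larger than
$n$. Let $G_r=C_r\rtimes C_p$ be the non-abelian group of order $rp$, and put
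$$G=\prod_r G_r.$$
The letters $p$ and $r$ are reserved for primes of these two kinds, while $q$
denotes an arbitrary prime divisor of $|G|$.

Next, we define quaternionic representations $V_q$ and $V_q'$ of $G$. Identify
the quotient $C_p^K$ of $G$ with the space of polynomials of degree less than
$K$ over $\F_p$, using the values at $1,\ldots,K$. Evaluation at $1,\ldots,p$
gives characters $\mu_1,\ldots,\mu_p$, of which the first $K$ are the
coordinate ones. Put
$$V_p=\bigoplus_{i=1}^p(\mu_i\oplus\bar\mu_i),\qquad V_p'=\R^{4p}.$$
Let $E_r$ be a $p$-dimensional irreducible complex representation of $G_r$. Put
$V_r=E_r\oplus\bar E_r$, and let $V_r'$ be twice the complex regular
representation of $G_r/C_r$. Then $V_r$ and $V_r'$ are isomorphic over $C_p$.
All four representations have real dimension $4p$. Finally, put
$$A=\R^{n+1}\oplus\bigoplus_q V_q,\qquad B=\bigoplus_q V_q'.$$

Call a $q$-subgroup of $G$ \emph{closed} if it is the stabilizer of a vector of
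$V_q$ in a Sylow $q$-subgroup. Each $q$-subgroup $H$ is contained in a smallest
closed subgroup $\hat H$. Since $V_p$ contains the coordinate characters, $H$
and $\hat H$ have the same projection to each $G_r$. Hence they have the same
normalizer, and the same fixed vectors in $A$ and $B$.

Until the end of the section fix $q$ and a Sylow $q$-subgroup $Q$. Write
$R=\Z_{(q)}$, $V=V_q$, $a=n-\dim V$ and $m_H=a+\dim V^H$. One has
$n/5\le a<n/3$. A non-zero polynomial of degree less than $K$ has less than $K$
roots, so for each non-trivial $q$-subgroup $H$
\begin{equation}
\label{eq:dimensions}
m_H\equiv 3\pmod 4,\qquad a\le m_H<2a,\qquad m_H\le n/2-4.
\end{equation}

One fixed point set may have small codimension in another, so we cannot move
spheres off the smaller one by general position. The following infinite complex
will serve as a substitute.

\begin{lemma}
\label{lemma:model}
There exist a $G$-space $X$ and a $G$-map $\phi\colon X\to V$ with the following
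properties.
\begin{itemize}
\item[(i)] All stabilizers are closed $q$-subgroups, and $\phi$ has an
isovariant section over a disc $D(V)$, viewed as a $Q$-space.
\item[(ii)] For each closed $q$-subgroup $H$ the set $X^H$ has a neighborhood
$X^H\times D(V_H)$, on which the second projection is the $V_H$-component
$\phi_H$ of~$\phi$.
\item[(iii)] The space $X^H$ is $R$-acyclic, and $X^{[H]}$ is simply connected.
\item[(iv)] The $G$-vector bundles $X\times A$ and
$X\times(B\oplus V\oplus\R^{a+1})$ are isomorphic.
\end{itemize}
\end{lemma}
\begin{proof}
If $q=r$, apply Lemma~\ref{lemma:cells} to a free orbit of $G/C_r$. This gives a
simply connected $R$-acyclic free $G/C_r$-complex $T$ of dimension $3$. Put
$X=T\times V$.

If $q=p$, let $T$ be such a complex for the product of the factors $G_r$ of
order prime to $p$. For $r=r(p,j)$ take the union of discs
$(G_r/C_p)\times D(\mu_j\oplus\bar\mu_j)$ and apply Lemma~\ref{lemma:cells} to
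its boundary. This is possible since the reduced $H_0$ is free over $C_p$.
Together with the discs we obtain a simply connected $R$-acyclic $G_r$-complex
$X_j$, on which the action is free outside the centers of the discs. Put
$$X=T\times X_1\times\ldots\times X_K\times\bigoplus_{i>K}(\mu_i\oplus\bar\mu_i).$$
To define $\phi$, extend the projection of the discs to
$\mu_j\oplus\bar\mu_j$ equivariantly over~$X_j$.

Assertions (i) and (ii) are clear from the construction. The space $X^H$ is a
product of simply connected $R$-acyclic spaces. To get $X^{[H]}$ one removes
from it subsets of codimension at least $4$ that have product neighborhoods,
which gives (iii).

The compact symplectic groups are $2$-connected. Hence an isomorphism of
quaternionic equivariant bundles extends over free cells of dimension at most
$3$. It follows that $V_{q'}$ and $V'_{q'}$ become isomorphic over $X_j$ if
$q=p$ and $q'=r(p,j)$, and over $T$ for all other $q'\ne q$. Similarly $V_q'$
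becomes trivial over~$T$. Adding up these isomorphisms we get (iv).
\end{proof}

\begin{definition}
An \emph{$X$-manifold} is a compact $G$-manifold $Z$ of dimension $n+1$ with an
isovariant map $f\colon Z\to X$ and an isomorphism of $G$-bundles
$\beta\colon TZ\to Z\times(V\oplus\R^{a+1})$, such that for each closed $H$ the
map $\phi_H\circ f$ is smooth near $Z^H$, and its derivative agrees with $\beta$
on the normal bundle of $Z^H$. We always write $M=\partial Z$.
\end{definition}

By Lemma~\ref{lemma:model}(i) the union of discs
$$Z_q^0=G\times_Q\big(D^{a+1}\times D(V)\big)$$
is an $X$-manifold. By a \emph{handle of type $H$ and index $i$} we mean
$$G\times_H\big(D^i\times D^{m_H+1-i}\times D(V_H)\big).$$
Thus $Z_q^0$ is a handle of index $0$. Attaching a handle of type $H$ changes
only the fixed point sets of the subgroups that are conjugate to subgroups
of~$H$.

In the next three statements $Z$ is an $X$-manifold, $H$ is a non-trivial closed
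$q$-subgroup, and $m=m_H=2k+1$.

\begin{lemma}
\label{lemma:handle}
For $i\le k$, surgery on any element of $\pi_{i+1}(X^{[H]},M^{[H]})$ can be
performed by attaching to $Z$ a handle of type $H$ and index $i+1$, so that the
result is again an $X$-manifold.
\end{lemma}
\begin{proof}
Represent the element by an embedded sphere in $M^{[H]}$ disjoint from its
translates. Near this sphere use $v=\phi_H\circ f$ as the coordinate normal to
$Z^H$. Rescaling $v$ in the arguments of $\beta$ and of the $X^H$-component of
$f$, we deform $f$ and $\beta$ so that near the sphere they become the products
of their restrictions to $Z^H$ with the identity of $V_H$. This is a deformation
through structures of an $X$-manifold: the stabilizer of a nearby point is the
stabilizer of $v$ in $H$, and the corresponding normal space lies in $V_H$,
where $\beta$ is the identity on it.

The map $\pi_i(\mathrm{O}(m-i))\to\pi_i(\mathrm{O}(m+1))$ is surjective, so the
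sphere has a normal framing in $M^H$ such that $\beta$ extends over
$D^{i+1}\times D^{m-i}$. The map to $X^{[H]}$ extends by the given
null-homotopy. It remains to multiply by a small disc in $V_H$ and to induce up
to $G$.
\end{proof}

Note that the attaching map $S^i\times D^{m-i}\to M^{[H]}$ may be replaced by
any regularly homotopic one.

\begin{lemma}
\label{lemma:connectivity}
Suppose that $M^{H'}$ is an $R$-homology sphere for all closed
$H'\supsetneq H$. Then
$H_i(X^{[H]},M^{[H]};R)\cong\tilde H_{i-1}(M^H;R)$ for $i\le a$.
\end{lemma}
\begin{proof}
For a family $\mathcal F$ of closed subgroups $H'\supsetneq H$ let
$C_{\mathcal F}$ be the cone of the map
$$C\Big(M^H,\,M^H\setminus\bigcup_{H'\in\mathcal F}M^{H'};R\Big)\to
C\Big(X^H,\,X^H\setminus\bigcup_{H'\in\mathcal F}X^{H'};R\Big).$$
We claim that if $m_H-m_{H'}\ge c$ for all $H'\in\mathcal F$, then
$C_{\mathcal F}$ is acyclic in degrees up to $a+c$. For a single subgroup this
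follows from the Thom isomorphism, since $X^{H'}$ is $R$-acyclic and $M^{H'}$ is
an $R$-homology sphere of dimension at least~$a$. In general we may assume that
no member of $\mathcal F$ contains another one. Then the pairwise intersections
of the fixed point sets are either empty on both sides, or are the fixed point
sets of closed subgroups and have codimension at least $c+4$. So the claim
follows from the Mayer--Vietoris sequence, by descending induction on $c$ and
induction on~$|\mathcal F|$.

Taking all subgroups we get
$H_i(X^{[H]},M^{[H]};R)\cong H_i(X^H,M^H;R)$ for $i\le a$, and it remains to
recall that $X^H$ is $R$-acyclic.
\end{proof}

\begin{proposition}
\label{proposition:stratum}
Under the assumption of Lemma~\ref{lemma:connectivity} one can attach finitely
many handles of type $H$ and index at most $k+1$ so that $M^H$ becomes an
$R$-homology sphere and $M^{[H]}$ becomes simply connected.
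\end{proposition}
\begin{proof}
The space $M^{[H]}$ has the homotopy type of a finite complex, and $X^{[H]}$ is
simply connected. So Lemma~\ref{lemma:handle} allows us to make $M^{[H]}$
connected and simply connected. Suppose that $\tilde H_j(M^H;R)=0$ for $j<i$,
where $2\le i\le k$. One has $k+1\le a$ by~\eqref{eq:dimensions}. Hence
Lemma~\ref{lemma:connectivity} and the localized Hurewicz theorem give
$$\pi_{i+1}(X^{[H]},M^{[H]})\otimes R\cong H_i(M^H;R).$$
For $i<k$ we kill this finitely generated module by Lemma~\ref{lemma:handle}.
For $i=k$ we first correct the attaching maps by Lemma~\ref{lemma:middle},
applied to the action of $W_H$ on~$M^H$.
\end{proof}

\section{Finiteness obstruction}
\label{section:torsion}

The goal of this section is the following.

\begin{proposition}
\label{proposition:finite}
Write $n=2k+1$. There is a compact $G$-manifold $Z$ with an isomorphism of
$G$-bundles $TZ\oplus B\cong Z\times A$ whose boundary $M$ has the following
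properties:
\begin{itemize}
\item the points with non-trivial stabilizer form a set of dimension at most
$k-4$;
\item $M$ is $(k-1)$-connected, and $H_k(M;\Z)$ is finite of order prime to
$|G|$;
\item the class of $H_k(M;\Z)$ in $K_0(\Z G)$ is zero.
\end{itemize}
\end{proposition}

The last condition makes sense because a finite module of order prime to $|G|$
has projective dimension at most $1$. To achieve it we attach torsion invariants
to the intermediate stages of the construction. So let $Z$ be obtained from
$\bigsqcup_q Z_q^0$ by attaching handles whose types $L$ are closed (possibly
trivial) subgroups and whose indices are at most $(m_L+1)/2$. Suppose that an
isomorphism $TZ\oplus B\cong Z\times A$ is given. For $X$-manifolds it is
provided by Lemma~\ref{lemma:model}(iv).

Each closed subgroup is the stabilizer in $G$ of a vector of $A$, and the slice
representations of $Z$ are contained in $A$. By~\cite[\S1]{Wasserman} the
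manifold $Z$ embeds into a multiple $U$ of $A$, which depends only on $n$. The
normal bundle of $Z$ in $A\oplus U$ is identified with $Z\times(B\oplus U)$. Let
$\Sigma M$ be the unreduced suspension of $M=\partial Z$, which we regard as the
union of $Z/M$ and the cone over $Z$. The Pontryagin--Thom construction gives a
$G$-map
$$S^{A\oplus U}\to (Z/M)\wedge S^{B\oplus U}\to\Sigma M\wedge S^{B\oplus U},$$
where $S^E$ is the one-point compactification of $E$. Denote its mapping cone
by~$Y$. If $H$ is a $q$-subgroup and $M^H$ is connected, then this map has
degree one on the $H$-fixed points, so that
\begin{equation}
\label{eq:homology-Y}
\tilde H_*(Y^H)\ \text{is a shift of}\ \bigoplus_{0<i<m_H}H_i(M^H).
\end{equation}

We are going to make $Y$ balanced. Call a pointed complex \emph{almost balanced}
if it has a distinguished fixed vertex, and its remaining cells (other than the
base point) are paired as before. If it is an oriented rational homology sphere
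of even dimension, we define its torsion by adding a generator that kills the
fundamental class and pairing it with the distinguished vertex. A smash product
of almost balanced complexes is almost balanced: we pair a product cell using
its first non-distinguished factor. By the usual product formula the torsion is
multiplicative, up to the signs of its components.

For an irreducible complex representation $E$ all fixed point sets of the unit
sphere $S(E)$ have zero Euler characteristic. So the cells of $S(E)$ can be
paired, and $S^E$ is almost balanced with the distinguished vertex $0$. We use
smash products for reducible representations, and the same structures for $E$
and $\bar E$.

\begin{lemma}
\label{lemma:linear-real}
The pairings can be chosen so that the torsions of all fixed point sets of
$S^{\mu_i\oplus\bar\mu_i}$ and $S^{V_r}$ are real. In particular, the same holds
for $S^A$, $S^B$, and the spheres $S^{V_L}$ associated with the handles.
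\end{lemma}
\begin{proof}
It is enough to arrange that for $E=\mu_i$ and $E=E_r$ each component $\tau_\chi$
of the torsion of $S^E$ satisfies $\bar\tau_\chi=\pm\tau_\chi$. We may replace $G$
by its image $C_p$ or $G_r$. On the fixed point set of a non-trivial subgroup
the normalizer acts trivially, so only $S^E$ itself and non-trivial $\chi$ have
to be considered.

For a character of order $p$ the components are $(\zeta-1)^{\pm1}$ with
$\zeta^p=1$. Translating the pairing by an element of $C_p$ we replace $\zeta-1$
by $\zeta^{1/2}-\zeta^{-1/2}$. This also covers the summands of $V_r'$.

Let $E=E_r$. A non-linear character $\chi$ is induced from $C_r$, so $\tau_\chi$
is, up to inversion, a torsion of the lens space $S(E)/C_r$. Thus
$\bar\tau_\chi/\tau_\chi$ is a root of unity. It lies in the proper subfield
$\Q(\chi)$ of the $r$-th cyclotomic field, and hence equals $\pm1$. Now let
$\chi$ be linear. The non-free part of $S(E)$ consists of circles. Their tubular
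neighborhoods and the boundaries of these neighborhoods are products with $S^1$,
and have trivial torsion at $\chi$. Applying the duality theorem~\cite{Milnor}
to the exterior of the circles, we see that $\pm\bar\tau_\chi/\tau_\chi$ is a
$p$-th root of unity. We remove it by translating the pairing of one free orbit
by an element of order $p$. This does not affect the non-linear components.
\end{proof}

The handles give $Z$ the homotopy type of a $G$-complex with one orbit of cells
$G/L\times D^i$ for each handle. Turning the handles upside down, we build $Z/M$
from the pieces $G\times_L(D^{m_L+1-i}\times D(V_L))$. We subdivide them using
the cell structure of $S^{V_L}$. Pair the cell $D^{m_L+1-i}\times\{0\}$ with the
cone over the cell $D^i$, which has the opposite parity, and pair the other
cells as in $S^{V_L}$. This makes $\Sigma M$ almost balanced, the distinguished
vertex being the vertex of the cone. Hence $Y$ is balanced. If $M^H$ is a
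rational homology sphere, put
$$\tau_H(Z)=\tau(Y^H)\in K_1(\Q W_H).$$

\begin{remark}
\label{remark:stable}
A different choice of cellular approximations changes the chain complexes by
equivalences that respect the filtrations by handles and are the identity on the
graded pieces. Also, the rational torsion of a mapping cone depends only on the
map induced in homology. Therefore $\tau_H(Z)$ is determined by the oriented
manifold $Z^H$ with its handles. In particular, it does not change when we attach
handles without $H$-fixed points. Note also that $Y^H=Y^{\hat H}$ for each
$q$-subgroup $H$.
\end{remark}

\begin{lemma}
\label{lemma:torsion-real}
If $M^H$ is a rational homology sphere, then $\tau_H(Z)$ is real.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:linear-real} it is enough to consider the torsion of
$\Sigma M^H$. Put $m=m_H$, and let $C$ be the rational cellular complex of $Z^H$.
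The duality equivalence $C^{m+1-*}\to\tilde C(Z^H/M^H)$ respects the filtrations
by handles. On a handle of type $L\supset H$ it is given by the fundamental
class of $(S^{V_L})^H$, so its torsion is real by Lemma~\ref{lemma:linear-real}.
Thus, ignoring the component at the trivial character (which is rational), we
have to consider the cone of $C\to C^{m+1-*}$. Here $C_i$ is paired with its
dual by the inner product in which the cells are orthonormal.

Decompose $C$ orthogonally into its homology and two-term acyclic complexes. A
two-term complex with differential $\partial$ contributes, together with its
dual, the class $[\pm\partial^*\partial]^{\pm1}$. The homology groups in two
different complementary degrees contribute $[\pm\psi^*\psi]^{\pm1}$, where $\psi$
is the intersection pairing. The middle homology contributes the intersection
form, which is symmetric since $m+1$ is divisible by $4$. All these operators
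are self-adjoint, so their classes are real.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{proposition:finite}}]
Let $H$ be a closed $q$-subgroup, possibly trivial. By
Remark~\ref{remark:stable} each factor in the formula of Lemma~\ref{lemma:coset}
for the $W_H$-complex $Y^H$ is the image of some $\tau_{H'}(Z)$, with
$H'\supsetneq H$ closed, under a continuous homomorphism
$K_1(\Q_qW_{H'})\to K_1(\Q_qW_H)$. These homomorphisms are finite in number and
depend only on $G$. So we can choose in advance open subgroups
$O_{H'}\subset K_1(\Q_qW_{H'})$ that are mapped to $\UU_q(W_H)$ by all of them.

Start with $Z=\bigsqcup_q Z_q^0$. For each $q$ we go through the conjugacy
classes of non-trivial closed $q$-subgroups $H$ in the order of decreasing size,
and arrange that $M^H$ is a $\Z_{(q)}$-homology sphere and $\tau_H(Z)\in O_H$.
By Remark~\ref{remark:stable} the later steps do not destroy the earlier ones.

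The first condition is achieved by Proposition~\ref{proposition:stratum}. After
this $\tau_H(Z)$ lies in $\UU_q(W_H)$ by~\eqref{eq:homology-Y},
Lemma~\ref{lemma:coset} and the choice of the subgroups $O_{H'}$. It is real by
Lemma~\ref{lemma:torsion-real}. Take a trivially embedded and framed sphere of
dimension $(m_H-1)/2$ in $M^{[H]}$, and change it by a regular homotopy with
self-intersection $d\in\Z W_H$. Attach a handle of type $H$ along the result.
This adds to the middle homology of $Z^H$ a free orthogonal summand of rank one
with the form $d+d^*$. If $d+d^*$ is invertible in $\Z_qW_H$, then $M^H$ remains
a $\Z_{(q)}$-homology sphere, and $\tau_H(Z)$ is multiplied by
$[\pm(d+d^*)]^{\pm1}$ with the signs independent of $d$. The elements $d+d^*$ are
dense among the hermitian elements of $\Z_qW_H$. So by
Lemma~\ref{lemma:real-units} a suitable $d$ brings $\tau_H(Z)$ into $O_H$.

When all non-trivial subgroups are treated, the first assertion holds
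by~\eqref{eq:dimensions}. Thus spheres of dimension at most $k$ can be moved to
the free part of $M$, and they can be framed so that the isomorphism
$TZ\oplus B\cong Z\times A$ extends over the corresponding free handles. Make
$M$ into a $(k-1)$-connected manifold by such surgeries. Then apply
Lemma~\ref{lemma:middle} with $\pi$ equal to the set of prime divisors of $|G|$.
This gives the second assertion.

Now Lemma~\ref{lemma:coset} shows that $\tau(Y)\in\UU_q(G)$ for all $q$ dividing
$|G|$. Consider the localization sequence (see~\cite[\S40]{CR})
$$K_1(\Q G)\to\bigoplus_\ell K_0(\Z_\ell G,\Q_\ell G)\to K_0(\Z G),$$
where $\ell$ runs over all primes. The image of $\tau(Y)$ has zero component at
each $\ell$ dividing $|G|$. For other $\ell$ the complex $\tilde C(Y;\Z_\ell)$
consists of projective modules, so the component is the Euler characteristic of
its homology. By~\eqref{eq:homology-Y} the image of $\tau(Y)$ is therefore
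$\pm[H_k(M;\Z)]$, and the third assertion follows.
\end{proof}

\section{Jordan constants}
\label{section:Jordan}

We can now prove the theorems stated in Section~\ref{section:intro}. We use two
facts about surgery obstruction groups. First, $L_n^h(\Z G)=0$ if $n$ and $|G|$
are odd~\cite{Bak}. Second, for $n+1$ divisible by $4$ the multisignature
becomes an isomorphism from $L^h_{n+1}(\Z G)$ to the real representation ring of
$G$ after inverting $2$; this is due to Wall, see~\cite{HT}.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:lower}}]
An abelian subgroup of $G$ has an image of order at most $r$ in each $G_r$. By
the prime number theorem its index is thus at least
$$\prod_{n/6<p\le n/5}p^K=e^{(1/900+o(1))n^2}.$$
It remains to make $G$ act on $S^n$.

Take $Z$ and $M$ as in Proposition~\ref{proposition:finite}, and put
$T=H_k(M;\Z)$. Let $N\subset M$ be an invariant regular neighborhood of the set
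of points with non-trivial stabilizer, and let $E$ be the closure of its
complement. By general position $E$ is $(k-1)$-connected,
$H_k(E)=H_k(E,\partial E)=T$, and $H_{k+1}(E)=0$. Since $[T]=0$, there is a
resolution
$$0\to(\Z G)^t\to(\Z G)^t\to T\to 0.$$
Attach to $E$ free cells of dimensions $k+1$ and $k+2$ according to this
resolution, and call the result $E'$. Then $E'\cup N$ is homotopy equivalent
to~$S^n$. The groups $H^{k+1}(E')$ and $H_k(E',\partial E)$ vanish, and all other
groups $H^i(E')$ and $H_i(E',\partial E)$ are the same as for $E$. Hence
$(E',\partial E)$ satisfies Poincar\'e duality. As $E'$ is simply connected and
$G$ is finite, $(E'/G,\partial E/G)$ is a finite Poincar\'e pair.

The stable tangent bundle of $E/G$ is the flat bundle defined by $A-B$, so it
extends to $E'/G$. Thus the inclusion $E/G\to E'/G$ is a normal map of degree
one which is the identity on the boundary. Its surgery obstruction lies in
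$L_n^h(\Z G)=0$. So it is normally cobordant, relative to the boundary, to a
homotopy equivalence $E''/G\to E'/G$. Then $\Sigma=E''\cup N$ is a homotopy
sphere with a faithful action of $G$.

Finally, we correct the smooth structure. The union of $Z$ and the covering of
the normal cobordism is a stably parallelizable manifold bounded by $\Sigma$.
Its signature is divisible by $8$, and if it is zero then $\Sigma$ is the
standard sphere~\cite{KM}. By the realization theorem~\cite[\S\S5, 10]{Wall} we
may change $E''$ and the cobordism by any element of $L^h_{n+1}(\Z G)$. This
adds to the signature the signature of the underlying form over $\Z$. The form
$E_8\otimes\Z G$ gives $8|G|$, and the second fact above provides a form whose
signature is a power of $2$. Since $|G|$ is odd, each multiple of $8$ can be
added, and we obtain an action on the standard sphere.
\end{proof}

\begin{remark}
\label{remark:even}
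Suppose that $G$ acts faithfully on a sphere of even dimension~$n'$. The fixed
point set of the cyclic normal subgroup $\prod C_r$ has Euler characteristic
$2$, so a Sylow $p$-subgroup has a fixed point in it. The tangent space at this
point is a faithful representation of $\prod_j G_{r(p,j)}$. Hence $n'\ge 2pK$,
which is of order $n^2$.
\end{remark}

We pass to the upper bound. From now on $G$ is any finite group acting
faithfully on an integral homology $n$-sphere $\Sigma$, and $p$ is any prime.
Put $d=n+1$ and $\lambda=\operatorname{lcm}(1,\ldots,d)=e^{O(n)}$. By
Theorem~\ref{theorem:DH} a $p$-subgroup of $G$ embeds into $\GL_d(\C)$, where it
is conjugate to a group of monomial matrices. This has the following
consequences:
\begin{itemize}
\item[(a)] each $p$-subgroup has an abelian normal subgroup of rank at most $d$
and of index dividing $d!$; in particular, it is abelian for $p>d$;
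\item[(b)] each elementary abelian subquotient of $G$ has rank at most $2d$;
\item[(c)] a subquotient of $G$ of exponent $b$ has order at most $b^d\,d!$.
\end{itemize}

\begin{lemma}[{cf.~\cite[Lemma~2]{GZ}, \cite[\S6]{Mundet19}}]
\label{lemma:automizer}
Let $P\subset G$ be a $p$-subgroup, where $p>d$. Then the exponent of
$N_G(P)/C_G(P)$ divides $\lambda^2$.
\end{lemma}
\begin{proof}
By (a) this group has order prime to $p$, so it acts faithfully on the
$p$-torsion of $P$. Thus we may assume that $P$ is elementary abelian. By
Theorem~\ref{theorem:DH} there are at most $d$ subgroups $H$ of index $p$ with
$\Sigma^H\ne\Sigma^P$, and their intersection is trivial. If $x\in N_G(P)$, then
$y=x^\lambda$ normalizes each of them. Let $y$ act on $P/H$ by $u\in\F_p^*$, and
put $\delta=\dim\Sigma^H-\dim\Sigma^P\le d$. The group $P/H$ acts freely on
$\Sigma^H\setminus\Sigma^P$. By Smith theory and duality this space has the mod
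$p$ cohomology of $S^{\delta-1}$, and $y$ acts on its top class by $\pm1$. This
class transgresses to a generator of $H^\delta(P/H;\F_p)$. Hence
$u^{\delta/2}=\pm1$, so $u^\lambda=1$, and $y^\lambda$ centralizes $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:upper}}]
Let $S$ be the solvable radical of $G$, and $F$ be the Fitting subgroup. By (a)
the nilpotent group $F$ has an abelian subgroup of index at most $d!$. So it has
a characteristic abelian subgroup of index at most $(d!)^2$,
see~\cite[Theorem~1.41]{Isaacs}. It is therefore enough to show that both $|S/F|$
and $|G/S|$ are at most $e^{O(n^2)}$.

By Gasch\"utz's theorem $S/F$ acts faithfully and completely reducibly on
$F/\Phi(S)$, which is a product of elementary abelian groups. By (b) and the
P\'alfy--Wolf theorem the group induced on the $p$-part has order at most
$(p^{2d})^{9/4}$ (see~\cite[\S\S1, 3]{MW} for both theorems). The product of
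these bounds over $p\le d$ is $e^{O(n^2)}$. The group induced on the product of
all remaining parts has exponent dividing $\lambda^2$ by
Lemma~\ref{lemma:automizer}. Its order is at most $\lambda^{2d}d!=e^{O(n^2)}$
by~(c).

The group $G/S$ embeds into the automorphism group of its socle
$S_1\times\ldots\times S_t$, where the $S_i$ are non-abelian simple groups. One
has $t\le 2d$ by (b). Since simple groups are generated by two elements,
$|G/S|\le t!\prod|S_i|^2$. Now we use the classification of finite simple
groups. The sporadic factors contribute $e^{O(n)}$. The sum of the degrees of
the alternating factors is $O(n)$ by (b), so they contribute $e^{O(n\log n)}$.

A simple group $S_i$ of Lie type in characteristic $p$ contains an elementary
abelian $p$-subgroup of order at least $|S_i|^\varepsilon$, where
$\varepsilon>0$ is an absolute constant. Indeed, one can use a root subgroup if
the rank is bounded, and unipotent block matrices for classical groups of large
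rank. By (b) the product of the orders of the factors of characteristic $p$ is
at most $p^{2d/\varepsilon}$. So the characteristics $p\le d$ contribute
$e^{O(n^2)}$ in total. If $p>d$, then $S_i$ has abelian Sylow $p$-subgroups, and
thus $S_i\cong\mathrm{PSL}_2(p^f)$. It contains an element inducing an
automorphism of order $(p^f-1)/2$ of a Sylow $p$-subgroup. By the Frattini
argument and Lemma~\ref{lemma:automizer} this order divides $\lambda^2$. Hence
each of these at most $2d$ factors has order $e^{O(n)}$, which completes the
proof.
\end{proof}

\end{document}
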